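\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{open}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
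\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[P\'olya's inequalities for mixed Steklov problems]{P\'olya's inequalities for mixed Steklov problems in gently sloping containers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove P\'olya's inequalities for every eigenvalue of the sloshing problem and of the mixed Steklov--Dirichlet problem in $\R^n$, provided that the slope of the walls does not exceed a constant depending only on $n$. There is no restriction on the shape or the topology of the free surface. Both inequalities hold at all frequencies with a second term, which is given by the dispersion relation for finite depth. For such containers this extends the bounds of Hassannezhad and Laptev from Riesz means of order $\gamma\ge1$ to the counting function, and answers their question about a negative second term. We also show that for $n\ge3$ an arbitrarily small overhang of the walls can destroy the sloshing inequality for every $\gamma$. The appendix contains the estimate of the Weyl remainder on which the proofs rely.
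\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$ and $d=n-1$, and write points of $\R^n$ as $(x,y)$ with $x\in\R^d$ and $y\in\R$. By a \emph{container} we mean a bounded Lipschitz domain $\Omega\subset\{y<0\}$ whose boundary consists of the closure of a nonempty open set $\cF\subset\R^d\times\{0\}$, the free surface, and of the walls $\cB\subset\{y<0\}$. We identify $\cF$ with a subset of $\R^d$. We study the sloshing problem and the Steklov--Dirichlet problem,
\begin{equation}\label{problems}
\begin{cases}\Delta u=0&\text{in }\Omega,\\ \partial_{\mathbf n}u=0&\text{on }\cB,\\ \partial_yu=\nu u&\text{on }\cF,\end{cases}
\qquad\qquad
\begin{cases}\Delta u=0&\text{in }\Omega,\\ u=0&\text{on }\cB,\\ \partial_yu=\eta u&\text{on }\cF.\end{cases}
\end{equation}
Their eigenvalues $0=\nu_1<\nu_2\le\cdots$ and $0<\eta_1\le\eta_2\le\cdots$ are those of two Dirichlet--to--Neumann maps $\cD_N$ and $\cD_D$ in $L^2(\cF)$. Put
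\[
R_\gamma(z,\cD_N)=\sum_{\nu_j<z}(z-\nu_j)^\gamma,\qquad R_\gamma(z,\cD_D)=\sum_{\eta_j<z}(z-\eta_j)^\gamma,\qquad\gamma\ge0.
\]
For $\gamma=0$ these are the counting functions, which we also denote by $N(z,\cD_N)$ and $N(z,\cD_D)$. The semiclassical approximation to $R_\gamma$ is $C_{n,\gamma}|\cF|z^{n+\gamma-1}$, where
\[
C_{n,\gamma}=L_d\frac{\Gamma(\gamma+1)\Gamma(n)}{\Gamma(n+\gamma)},\qquad L_d=\frac{\omega_d}{(2\pi)^d},
\]
and $\omega_d$ is the volume of the unit ball of $\R^d$.

Hassannezhad and Laptev \cite{HL} proved that under the John condition $\Omega\subset\cF\times(-\infty,0)$,
\begin{equation}\label{HLbound}
R_\gamma(z,\cD_D)\le C_{n,\gamma}|\cF|z^{n+\gamma-1}\le R_\gamma(z,\cD_N)\qquad\text{for }\gamma\ge1,\ z>0.
\end{equation}
They looked for second terms in these bounds, obtained several, and asked whether the upper bound admits a negative second term determined by the angles of the walls. Asymptotic formulas involving these angles have been studied in \cite{LPPS,Iv,MSS,GMW}.

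The strongest form of \eqref{HLbound} would be the case $\gamma=0$. It concerns individual eigenvalues and reads
\begin{equation}\label{polya}
\nu_{k+1}\le W_{n,k}\le\eta_k\quad\text{for all }k\ge1,\qquad W_{n,k}=\Big(\frac{k}{L_d|\cF|}\Big)^{1/d}.
\end{equation}
For a cylinder of infinite depth, $\nu_k^2$ and $\eta_k^2$ are the Neumann and Dirichlet eigenvalues of the Laplacian in $\cF$, and \eqref{polya} is P\'olya's conjecture. By the monotonicity results of \cite{BKPS}, each known case of that conjecture gives the corresponding half of \eqref{polya} for John containers over the same $\cF$. These cases include tiling domains \cite{Po,Ke}, balls \cite{FLPS}, various products \cite{Lap,HW}, some perforated domains \cite{JL,HJLW} and, for Dirichlet eigenvalues, all simply connected planar domains, by a recent theorem of Tang and Wang \cite{TW}. Each of them requires some structure of $\cF$. We put a condition on the walls instead and leave $\cF$ arbitrary.

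\begin{defn}
Let $\delta(x)=\dist(x,\R^d\setminus\cF)$. A container has \emph{slope at most $\tau$} if
\[
\Omega\subset\Omega_\tau:=\{(x,y):x\in\cF,\ -\tau\delta(x)<y<0\}.
\]
\end{defn}
This holds, for instance, if the bottom is the graph of a function with Lipschitz constant $\tau$ that vanishes on $\partial\cF$. The walls of $\Omega_\tau$ meet the free surface at the angle $\alpha=\arctan\tau$.

In water of constant depth $h$, the wave number belonging to the spectral value $z$ is $z\kappa_N(zh)$ for the first problem in \eqref{problems} and $z\kappa_D(zh)$ for the second. Here $\kappa_N(s)$ and $\kappa_D(s)$ are the positive solutions of
\[
\kappa_N\tanh(s\kappa_N)=1\quad(s>0),\qquad\kappa_D\coth(s\kappa_D)=1\quad(s>1),
\]
and $\kappa_D(s)=0$ for $0\le s\le1$. As $s$ grows, $\kappa_N$ decreases to $1$ and $\kappa_D$ increases to $1$.

\subsection{Steklov--Neumann eigenvalue problem}
Our first result is a two-term lower bound which is valid down to $\gamma=0$.

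\begin{thm}\label{thmN}
Let $n\ge2$ and $0<\theta<1$. There are constants $c_*>0$ and $0<\tau_0\le c_*/2$, depending only on $n$ and $\theta$, such that every container of slope at most $\tau\le\tau_0$ satisfies
\begin{equation}\label{mainN}
R_\gamma(z,\cD_N)\ge C_{n,\gamma}z^{n+\gamma-1}\big(|\cF|+\theta I_N(z)\big)
\end{equation}
for all $\gamma\ge0$ and $z>0$, where
\[
I_N(z)=\int_\cF\Big(\min\big\{\kappa_N(z\tau\delta(x)),\,c_*/\tau\big\}^{d}-1\Big)dx>0 .
\]
\end{thm}

\begin{rem}\label{remN}
If $\partial\cF$ is Lipschitz, then
\[
\lim_{z\to\infty}zI_N(z)=\frac{|\partial\cF|}{\tau}\int_0^\infty\big(\min\{\kappa_N(s),c_*/\tau\}^d-1\big)ds .
\]
For $n=2$ the integral tends, as $\tau\to0$, to $\int_0^1t^{-1}\artanh t\,dt=\pi^2/8$. So for small $\alpha$ each corner contributes approximately $\theta\pi z^\gamma/(8\tan\alpha)$ to \eqref{mainN}. The exact asymptotic contribution is $\pi z^\gamma/(8\alpha)$, by \cite{LPPS} and the appendix of \cite{HL}. Thus the second term is sharp in the limit $\theta\to1$, $\alpha\to0$, whereas the bound in \cite{HL} gives $z^\gamma/(2\pi\tan\alpha)$. For $n=3$ the integral is $2\log(1/\tau)+O(1)$. The logarithm matches the number of Ursell's edge waves \cite{Ur}, as counted in \cite{MSS}.
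\end{rem}

Some restriction on the walls is necessary, even for convex containers and even for $\gamma\ge1$.

\begin{prop}\label{overhang}
Let $n\ge3$ and $\pi/2<\alpha<\pi$. There are convex containers whose walls meet $\cF$ at interior angles at most $\alpha$ and for which $\nu_2|\cF|^{1/d}$ is arbitrarily large. Hence no inequality $R_\gamma(z,\cD_N)\ge c|\cF|z^{n+\gamma-1}$ with $c>0$ and $\gamma\ge0$ holds in this class.
\end{prop}

\subsection{Steklov--Dirichlet eigenvalue problem}
The counterpart of Theorem~\ref{thmN} is the following.

\begin{thm}\label{thmD}
Let $n\ge2$ and $0<\theta<1$. There is $\tau_0>0$, depending only on $n$ and $\theta$, such that every container of slope at most $\tau\le\tau_0$ satisfies
\begin{equation}\label{mainD}
R_\gamma(z,\cD_D)\le C_{n,\gamma}z^{n+\gamma-1}\big(|\cF|-\theta I_D(z)\big)
\end{equation}
for all $\gamma\ge0$ and $z>0$, where
\[
I_D(z)=\int_\cF\big(1-\kappa_D(z\tau\delta(x))^d\big)dx>0 .
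\]
In every dimension the statement is false for $\theta>1$.
\end{thm}

Taking $\theta=1/2$ and $\gamma=0$ in the two theorems gives \eqref{polya}.

\begin{cor}\label{corpolya}
For each $n\ge2$ there is $\tau_n>0$ such that every container in $\R^n$ of slope at most $\tau_n$ satisfies
\[
\nu_{k+1}<W_{n,k}<\eta_k\qquad\text{for all }k\ge1.
\]
\end{cor}

The next corollary answers the question from \cite{HL} for gentle slopes, in all dimensions and for all $\gamma\ge0$. The positive part is needed, since the expression inside it is negative for small $z$.

\begin{cor}\label{corconvex}
In the setting of Theorem~\ref{thmD}, let $\cF$ be convex and $\tau=\tan\alpha$. Then for all $\gamma\ge0$ and $z>0$,
\[
R_\gamma(z,\cD_D)\le C_{n,\gamma}\Big(|\cF|z^{n+\gamma-1}-\frac{\theta\,|\partial\cF|}{(n-1)\tan\alpha}z^{n+\gamma-2}\Big)_+ .
\]
\end{cor}

Our value of $\tau_n$ is small, and we have not computed it. We do not prove \eqref{polya} for all acute angles, and doing so would settle P\'olya's conjecture. Indeed, a product $f(x)\varphi(y)$ with $f\in C_0^\infty(\cF)$ and $\varphi$ of bounded support is an admissible Steklov--Dirichlet test function in $\Omega_\tau$ once $\tau$ is large.

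\begin{open}
Does \eqref{polya} hold for all containers of slope at most $1$, in every dimension?
\end{open}

The idea of the proofs is as follows. The shallow water near the shore changes the counting function in the favourable direction, by an amount comparable to $z^d$ times the volume of a layer of width $1/(\tau z)$. In the deep water the problem reduces to the Laplacian in an open subset of $\cF$. A large second term has been used before to absorb a Weyl remainder, for example for thin products in \cite{HW}. Here the absorption must work uniformly in $z$ and $\cF$, so the remainder has to be bounded by the volume of a thinner layer, with no logarithmic loss. For a bounded open set $U\subset\R^d$, let $\cN(U)$ be the number of eigenvalues of the Dirichlet Laplacian in $U$ that are less than $1$.

\begin{thm}\label{weyl}
There is a constant $C_d$ such that for every bounded open set $U\subset\R^d$,
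\[
\big|\cN(U)-L_d|U|\big|\le C_d\,\big|\{x\in\R^d:\dist(x,\partial U)<3\}\big| .
\]
\end{thm}

Bracketing gives such an estimate with a logarithmic loss \cite{Co,NS}; see also \cite{FL,JL}. Seeley \cite{Se} removed the logarithm for smooth boundaries, with constants depending on the domain. We know of no published source for the uniform statement above, so we give a full proof.

Section~\ref{secN} treats the sloshing problem and Section~\ref{secD} the Steklov--Dirichlet problem. Theorem~\ref{weyl} is proved in the appendix, which is independent of these two sections. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on the dimension.

\section{Sloshing eigenvalue problem}\label{secN}
The \emph{index} of a quadratic form is the largest dimension of a subspace on which it is negative definite. By the min-max principle, $N(z,\cD_N)$ is the index of
\[
q_z[u]=\int_\Omega|\nabla u|^2\,dx\,dy-z\int_\cF|u(x,0)|^2dx
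\]
on $H^1(\Omega)$. Likewise, $N(z,\cD_D)$ is its index on the functions vanishing on $\cB$.

It is enough to prove \eqref{mainN} and \eqref{mainD} for $\gamma=0$ and $z=1$. Indeed, dilations preserve the slope and give all $z$. For $\gamma>0$ we then use $R_\gamma(z)=\gamma\int_0^z(z-t)^{\gamma-1}N(t)\,dt$ and the fact that $I_N$ and $I_D$ are nonincreasing. We write
\[
q=q_1,\qquad h(x)=\tau\delta(x),\qquad m(r)=|\{x\in\cF:\delta(x)<r\}|.
\]

\subsection{Layers along the shore}
The following consequence of Kneser's lemma \cite{Kn} replaces any regularity assumption on $\cF$.

\begin{lem}\label{kneser}
For $r>0$, $\lambda\ge1$ and $0<\eps\le1/2$,
\[
m(\lambda r)\le\lambda^dm(r),\qquad|\{x:|\delta(x)-r|\le\eps r\}|\le C\eps\,m(r).
\]
\end{lem}
\begin{proof}
For $x\in\cF$ choose a nearest point $p(x)\notin\cF$ and put $\Phi(x)=p(x)+(x-p(x))/\lambda$. Then $\delta(\Phi(x))=\delta(x)/\lambda$. The minimality of the chosen points gives $(x-x')\cdot(p(x)-p(x'))\ge0$, whence $|x-x'|\le\lambda|\Phi(x)-\Phi(x')|$. So $\Phi$ has a $\lambda$-Lipschitz inverse, and
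\begin{equation}\label{kn}
|\{\delta\in I\}|\le\lambda^d|\{\delta\in\lambda^{-1}I\}|
\end{equation}
for every interval $I\subset(0,\infty)$. This proves the first claim.

For the second, take $I=[(1-\eps)r,(1+\eps)r]$ and $\lambda_j=(1+5\eps)^j$ for $1\le j\le\lceil1/\eps\rceil$. The intervals $\lambda_j^{-1}I$ are disjoint subsets of $(0,r)$, and $\lambda_j\le e^8$. Now sum \eqref{kn} over $j$.
\end{proof}

For $s\ge2$ we have $|\kappa_N(s)^d-1|+|\kappa_D(s)^d-1|\le Ce^{-s}$. Splitting into dyadic layers and using Lemma~\ref{kneser}, we find for $M\ge4$ that
\begin{equation}\label{tail}
\int_{\{h>M/2\}}\big(|\kappa_N(h)^d-1|+|\kappa_D(h)^d-1|\big)dx\le T(M)\,m(1/\tau),
\end{equation}
where $T(M)=C\sum_{i\ge0}(2^iM)^de^{-2^{i-1}M}$ tends to $0$ as $M\to\infty$.

For $0<\eps\le1/10$, let $\cW_\eps$ be the family of maximal half-open dyadic cubes $Q\subset\cF$ with $\diam Q\le\eps\inf_Q\delta$. These cubes partition $\cF$. Writing $\ell(Q)$ for the side length, we have
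\begin{equation}\label{whitney}
\ell(Q)\ge c\eps\delta(x),\qquad\sup_Q\delta\le(1+\eps)\inf_Q\delta\qquad(x\in Q\in\cW_\eps).
\end{equation}
The first inequality holds because the parent of $Q$ is not admissible.

Finally, a count of lattice points shows that the numbers of Dirichlet and Neumann eigenvalues below $\kappa^2$ of a cube of side $\ell$ satisfy
\begin{equation}\label{cubes}
\#_{\rm Dir}\ge L_d\big(\kappa\ell-\pi\sqrt d\big)_+^d,\qquad\#_{\rm Neu}\le L_d\big(\kappa\ell+\pi\sqrt d\big)^d.
\end{equation}

\subsection{The lower bound}
\begin{proof}[\bf Proof of Theorem~\ref{thmN}]
We will choose first $M\ge4$ large, then $\eps$ small, and then $\tau_0$ small, all in terms of $n$ and $\theta$. Put
\[
r_0=\eps^{-4}\tau,\qquad r_1=M/\tau,\qquad c_*=\eps^2/32,\qquad\kappa_*(x)=\min\{\kappa_N(h(x)),c_*/\tau\}.
\]
We take $\tau_0$ so small that $c_*/\tau\ge2$, $4r_0\le r_1$ and $\eps r_1\ge3$. We construct subspaces on which $q$ is negative definite, lying over pairwise disjoint parts of $\cF$. Their dimensions then add up.

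\emph{Deep water.} Let $U=\{\delta>r_1\}$ and $u=f(x)e^y$ with $f\in H_0^1(U)$. Then $q[u]\le\frac12(\|\nabla f\|^2-\|f\|^2)$, so we obtain a negative subspace of dimension $\cN(U)$. The $3$-neighbourhood of $\partial U$ lies in $\{|\delta-r_1|\le\eps r_1\}$. Theorem~\ref{weyl} and Lemma~\ref{kneser} therefore give
\begin{equation}\label{deep}
\big|\cN(U)-L_d|U|\big|\le C\eps\,m(r_1).
\end{equation}

\emph{Intermediate depths.} Consider the cubes $Q\in\cW_\eps$ contained in $\{r_0<\delta<r_1\}$. By \eqref{whitney} there are finitely many, and they cover $\{2r_0\le\delta\le(1-\eps)r_1\}$. For such a cube put
\[
H=\sup_Qh,\qquad\kappa=\kappa_N(H),\qquad\varphi(y)=\cosh(\kappa(y+H)).
\]
Since $\varphi'(0)=\varphi(0)$ and $\varphi'(-H)=0$, every $f\in H_0^1(Q)$ satisfies
\[
q[f\varphi]\le\big(\|\nabla f\|^2-\kappa^2\|f\|^2\big)\int_{-H}^0\varphi^2dy.
\]
The function $s\kappa_N(s)$ is increasing, and $\kappa_N(s)\ge s^{-1/2}$. Hence, for $x\in Q$,
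\[
\kappa\ge\frac{\kappa_N(h(x))}{1+\eps},\qquad\kappa\,\ell(Q)\ge c\eps\Big(\frac{\delta(x)}{\tau}\Big)^{1/2}\ge\frac c\eps .
\]
By \eqref{cubes}, these cubes provide a negative subspace of dimension at least
\begin{equation}\label{middle}
(1-C\eps)L_d\int_{\{2r_0\le\delta\le(1-\eps)r_1\}}\kappa_*^d\,dx.
\end{equation}

\emph{The shore.} On $S=\{x\in\cF:\delta<r_0\}$ we use the averaged variational principle \cite{Kr,EHIS}. Let $\mathcal X$ consist of the restrictions to $\cF$ of Lipschitz functions that vanish where $\delta\ge r_0$. For $u(x,y)=f(x)$ with $f\in\mathcal X$ we have
\[
q[u]\le p[f]-\|f\|_{L^2(S)}^2,\qquad p[f]=\tau r_0\int_S|\nabla f|^2dx.
\]
Let $P$ be the nonnegative operator in $L^2(S)$ defined by the closure of $p$. We obtain a negative subspace of dimension $\Tr\one(P<1)\ge\Tr(1-P)_+$.

Put $\chi=\min\{1,2(1-\delta/r_0)_+\}$ and $f_\xi=\chi e^{ix\cdot\xi}\in\mathcal X$. By Plancherel's theorem,
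\[
(2\pi)^{-d}\int_{\R^d}|\la g,f_\xi\ra|^2d\xi\le\|g\|^2\qquad\text{for all }g\in L^2(S).
\]
Apply this to the eigenfunctions of $P$ with eigenvalues less than $1$. For any $b>0$ we get
\[
\Tr(1-P)_+\ge(2\pi)^{-d}\int_{|\xi|<b}\big(\|f_\xi\|^2-p[f_\xi]\big)d\xi .
\]
Choose $b=(2\tau r_0)^{-1/2}$. By Lemma~\ref{kneser}, for small $\eps$ the integrand is at least
\[
\tfrac12\|\chi\|^2-\tau r_0\|\nabla\chi\|^2\ge\tfrac12m(r_0/2)-4\eps^4m(r_0)\ge2^{-d-2}m(r_0)\ge16^{-d}m(2r_0).
\]
Since $b/16\ge c_*/\tau$, the shore contributes at least
\begin{equation}\label{shore}
L_d(c_*/\tau)^dm(2r_0)\ge L_d\int_{\{x\in\cF:\,\delta<2r_0\}}\kappa_*^d\,dx .
\end{equation}

\emph{Conclusion.} Write $I=I_N(1)=\int_\cF(\kappa_*^d-1)\,dx$, and add the three contributions \eqref{deep}--\eqref{shore}. The layer $\{(1-\eps)r_1<\delta\le r_1\}$ has been left out, but its volume is at most $C\eps m(r_1)$. Using \eqref{tail}, we obtain
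\[
L_d^{-1}N(1,\cD_N)\ge|\cF|+I-T(M)m(1/\tau)-C\eps\big(I+m(r_1)\big).
\]
We have $m(r_1)\le M^dm(1/\tau)$. Also $I\ge m(1/\tau)/10$, because $\kappa_N(1)>11/10$. The right-hand side is therefore at least
\[
|\cF|+\big(1-10T(M)-C\eps M^d\big)I.
\]
Choose $M$, and then $\eps$, so that the bracket is at least $\theta$.
\end{proof}

\subsection{Overhanging walls}
\begin{proof}[\bf Proof of Proposition~\ref{overhang}]
Constants in this proof depend only on $s=\tan(\alpha-\pi/2)>0$. For $0<\mu<1/2$ let
\[
\Sigma=\{(x_1,y):-1/\mu<y<0,\ |x_1|<1-sy\},\qquad\Omega=\Sigma\times(0,\pi/\mu)^{d-1}.
\]
For $u\in H^1(\Sigma)$ put $M_u(r)=\frac12\int_{-1}^1u((1+sr)t,-r)\,dt$. The Cauchy--Schwarz inequality gives
\[
\int_0^{1/\mu}(1+sr)|M_u|^2dr\le\|u\|^2,\qquad\int_0^{1/\mu}(1+sr)|M_u'|^2dr\le C\|\nabla u\|^2 .
\]
By the first bound, $|M_u(r)|^2\le C\mu^2\|u\|^2$ for some $r$. By the second, $|M_u(r)-M_u(0)|^2\le C\log(1/\mu)\|\nabla u\|^2$. The trace and Poincar\'e inequalities in $\Sigma\cap\{y>-1\}$ give
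\[
\int_{-1}^1|u(t,0)-M_u(0)|^2dt\le C\|\nabla u\|^2.
\]
Hence, with $z=c/\log(1/\mu)$,
\[
z\int_{-1}^1|u(t,0)|^2dt\le\|\nabla u\|^2+\mu^2\|u\|^2,
\]
and the last term may be omitted if $M_u(0)=0$.

Now expand a function in $H^1(\Omega)$ in cosines of the remaining $d-1$ variables. All wave vectors except $0$ have length at least $\mu$. So $q_z\ge0$ on a subspace of codimension one, and $\nu_2\ge z$. Since $|\cF|=2(\pi/\mu)^{d-1}$ and $d\ge2$, we have $z^d|\cF|\to\infty$ as $\mu\to0$. On the other hand, $R_\gamma(z,\cD_N)=z^\gamma$.
\end{proof}

\section{Mixed Steklov--Dirichlet eigenvalue problem}\label{secD}
We begin with two facts about the one-dimensional form
\[
p[\varphi]=\int_{-\infty}^0|\varphi'|^2dy-|\varphi(0)|^2,\qquad\varphi\in H^1(-\infty,0).
\]
Let $X_H$ be the subspace of functions that vanish for $y\le-H$, and let $\varphi_\infty(y)=\sqrt2e^y$.

\begin{lem}\label{oned}
\begin{enumerate}
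\item[(i)] For all $\varphi$ we have $p[\varphi]+|\la\varphi,\varphi_\infty\ra|^2\ge0$. On $X_H$ this expression is at least $\mu_H\|\varphi\|^2$, with $\mu_H>0$.
\item[(ii)] If $H\le1$, then $p\ge0$ on $X_H$. If $H>1$, the lowest eigenvalue of $p$ on $X_H$ is $-\kappa_D(H)^2$, and all the others are at least $\pi^2/H^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator associated with $p$ on the half-line has spectrum $\{-1\}\cup[0,\infty)$, and its only normalised eigenfunction is $\varphi_\infty$, up to a phase. So the form in (i) is nonnegative and vanishes only on multiples of $\varphi_\infty$. On $X_H$ it has discrete spectrum, and $\varphi_\infty\notin X_H$. This proves (i).

The first claim in (ii) follows from $|\varphi(0)|^2\le H\|\varphi'\|^2$. For $H>1$ the ground state is $\sinh(\kappa_D(H)(y+H))$. Finally, $p[\varphi]\ge\pi^2H^{-2}\|\varphi\|^2$ on the subspace $\varphi(0)=0$, which has codimension one in $X_H$.
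\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmD}]
Again we choose $M\ge4$, $\eps\le1/10$ and $\tau_0$, in this order, and put $r_1=M/\tau$ and $U=\{\delta>r_1\}$. Let $u\in H^1(\Omega)$ vanish on $\cB$, and extend it by zero to the lower half-space. Then $u(x,\cdot)\in X_{h(x)}$ for almost every $x\in\cF$.

Let $\phi(x)=\frac\pi2\min\{1,(\delta(x)-r_1)_+/(\eps r_1)\}$, and put
\[
u_1=u\sin\phi,\qquad u_2=u\cos\phi,\qquad J=|\nabla\phi|^2.
\]
The IMS localisation formula gives
\[
q[u]=\tilde q[u_1]+\tilde q[u_2],\qquad\text{where }\tilde q[v]=q[v]-\int J(x)|v|^2dx\,dy .
\]
The function $J$ is supported where $M\le h\le2M$, and $J\le C\tau^2/(\eps M)^2$. We take $\tau_0$ so small that $\eps r_1\ge3$ and
\[
J\le\min\{\eps^2,\ \mu_{2M},\ \pi^2/(2M)^2\}.
\]

\emph{Deep water.} The function $f_U(x)=\la u_1(x,\cdot),\varphi_\infty\ra$ belongs to $H_0^1(U)$, and $|\nabla f_U(x)|\le\|\nabla_xu_1(x,\cdot)\|$. By Lemma~\ref{oned}(i),
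\begin{equation}\label{Ddeep}
\tilde q[u_1]\ge\int_U\big(|\nabla f_U|^2-|f_U|^2\big)dx .
\end{equation}
The form on the right has index $\cN(U)$, which satisfies \eqref{deep}.

\emph{Shallow water.} The function $u_2$ lives over the cubes $Q\in\cW_\eps$ that meet $\{\delta\le(1+\eps)r_1\}$. These cubes lie in $\{\delta\le(1+3\eps)r_1\}$, so $H_Q=\sup_Qh\le2M$. If $H_Q\le1$, then $J=0$ on $Q$, and the contribution of $Q$ to $\tilde q[u_2]$ is nonnegative.

Only finitely many cubes remain. For each of them, let $f_Q(x)$ be the scalar product of $u_2(x,\cdot)$ with the normalised ground state of $p$ on $X_{H_Q}$. Then $f_Q\in H^1(Q)$, and Lemma~\ref{oned}(ii) gives
\begin{equation}\label{Dshallow}
\tilde q[u_2]\ge\sum_Q\int_Q\Big(|\nabla f_Q|^2-\big(\kappa_D(H_Q)^2+\eps^2\big)|f_Q|^2\Big)dx .
\end{equation}
By \eqref{whitney}, these cubes satisfy $\ell(Q)\ge c\eps/\tau\ge1/\eps$ if $\tau_0$ is small. By \eqref{cubes}, the term of $Q$ in \eqref{Dshallow} thus has index at most $L_d|Q|(\kappa_D(H_Q)+C\eps)^d$. Moreover, $0\le H_Q-h\le2\eps M$ on $Q$, and $\kappa_D$ is bounded and uniformly continuous. So the sum of these indices is at most
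\[
L_d\int_{\{x\in\cF:\,\delta\le(1+3\eps)r_1\}}\big(\kappa_D(h)^d+o(1)\big)dx\le L_d\int_{\cF\setminus U}\kappa_D(h)^ddx+o(1)\,m(r_1).
\]
The last step uses Lemma~\ref{kneser}. Here and below, $o(1)$ depends only on $n$, $M$ and $\eps$, and tends to $0$ with $\eps$.

\emph{Conclusion.} The map $u\mapsto(f_U,(f_Q)_Q)$ is linear. By \eqref{Ddeep} and \eqref{Dshallow}, it is injective on any negative subspace for $q$, and maps it to a negative subspace for the direct sum of the right-hand sides. With $I=I_D(1)$, it follows from \eqref{deep} and \eqref{tail} that
\[
L_d^{-1}N(1,\cD_D)\le|\cF|-I+T(M)m(1/\tau)+o(1)\,m(r_1).
\]
Since $\kappa_D=0$ on $[0,1]$, we have $I\ge m(1/\tau)\ge M^{-d}m(r_1)$. Choosing $M$ and then $\eps$, we obtain \eqref{mainD}.

\emph{Sharpness.} Let $\cF$ be a ball, $\Omega=\Omega_\tau$ and $z=1/\tau$. Then $I_D(z)$ does not depend on $\tau$. Fix finitely many disjoint cubes $Q\subset\cF$. Over each of them use the test functions
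\[
f(x)\sinh\big(z\kappa_Q(y+\tau\delta_Q)_+\big),\qquad f\in H_0^1(Q),\quad\delta_Q=\inf_Q\delta,\quad\kappa_Q=\kappa_D(\delta_Q).
\]
By \eqref{cubes},
\[
\liminf_{\tau\to0}\frac{N(z,\cD_D)}{L_dz^d}\ge\sum_Q|Q|\kappa_Q^d.
\]
The sum can be made arbitrarily close to $\int_\cF\kappa_D(\delta)^ddx=|\cF|-I_D(z)$. This rules out $\theta>1$.
\end{proof}

\begin{proof}[\bf Proof of Corollaries~\ref{corpolya} and \ref{corconvex}]
Theorem~\ref{thmN} at $z=W_{n,k}$ gives $N(z,\cD_N)>k$, that is, $\nu_{k+1}<W_{n,k}$. Letting $z$ decrease to $\eta_k$ in Theorem~\ref{thmD} gives $k<L_d|\cF|\eta_k^d$. This proves Corollary~\ref{corpolya}.

Now let $\cF$ be convex, with inradius $\rho$. If $z\le1/(\tau\rho)$, then $q_z\ge0$ by the inequality $|\varphi(0)|^2\le H\|\varphi'\|^2$ with $H=\tau\rho$, so $R_\gamma(z,\cD_D)=0$. For $t<\rho$, the convex set $\{\delta>t\}$ contains a translate of $(1-t/\rho)\cF$. Its perimeter is therefore at least $(1-t/\rho)^{d-1}|\partial\cF|$, as in \cite{Lar}. Integrating in $t$ gives $m(r)\ge|\partial\cF|r/d$ for $r\le\rho$. For $z>1/(\tau\rho)$ we conclude from \eqref{mainD} and $I_D(z)\ge m(1/(\tau z))$.
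\end{proof}

\section{Appendix: the Weyl remainder on an arbitrary open set}\label{appendix}
We prove Theorem~\ref{weyl}. We repeat $U$ periodically and switch on a smoothed potential barrier in dyadic steps, starting from the free Laplacian, for which Weyl's law is exact. The main point is that the step at which the barrier has height $t$ produces an error of order $\sqrt t$ times the size of the boundary, and these errors are summable. To see this we compare the resolvent with model resolvents in which waves travel in one direction only.

We write $\la x\ra=1+|x|$ and $D=-i\nabla$. The symbol $\|\cdot\|_1$ denotes the trace norm, and $\one_m$ is the indicator function of the cube $m+[0,1)^d$, $m\in\Z^d$.

\subsection{A one-way estimate}
The following lemma is a positive commutator estimate in the spirit of Mourre \cite{Mo}. It is essential that its constant does not depend on the potential.

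\begin{lem}\label{oneway}
Let $a\in C_0^\infty(\R^d)$ be real, and let $b\ge0$ satisfy $b-1\in C_0^\infty(\R^d)$. Suppose that $\partial_ea+C_0b\ge c_0$ on $\R^d$, for a unit vector $e$ and constants $C_0,c_0>0$. For an integer $N\ge1$ put $\varpi(s)=\la s\ra^N$ if $s\le0$ and $\varpi(s)=\la s\ra^{-1}$ if $s\ge0$. Let $V$ be a bounded real function with $\inf V>0$, and let $\im\zeta>0$. Then $P=a(D)-ib(D)-\zeta V$ is invertible, and
\[
\|\varpi((x-m)\cdot e)P^{-1}\one_m\|\le C,\qquad\|\one_mP^{-1}V^{1/2}\|\le C(\im\zeta)^{-1/2},
\]
where $C$ depends only on $a$, $b$, $e$ and $N$.
\end{lem}
\begin{proof}
Constants in this proof may depend on $a,b,e,N$. By translation we may take $m=0$. The operator $P$ is bounded and $\im P\le-\im\zeta\inf V<0$, so it is invertible. All iterated commutators of $P$ with the coordinate functions are bounded, and hence so are those of $P^{-1}$. Thus, if $f=\one_0f$ and $u=P^{-1}f$, then $\la x\ra^ku\in L^2$ for all $k$. This justifies the computations below.

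Choose a smooth positive function $\omega_0$ with $\omega_0(s)=|s|^N$ for $s\le-1$ and $\omega_0(s)=1/s$ for $s\ge1$. Put $\psi_0(s)=1+\int_s^\infty\omega_0^2$. Then
\begin{equation}\label{omega}
|\omega_0'|\le C\omega_0,\qquad\Big|\frac{\omega_0(s)}{\omega_0(s')}-1\Big|\le C|s-s'|\la s-s'\ra^{N},\qquad\psi_0\ge2c_1\omega_0^2
\end{equation}
for some $c_1>0$. Let $\phi_0=(\psi_0-c_1\omega_0^2)^{1/2}$. By \eqref{omega}, $|\phi_0'|\le C\omega_0$. For $0<\eps<1$, let $\omega,\psi,\phi$ denote the functions $\omega_0,\psi_0,\phi_0$ evaluated at $\eps x\cdot e$.

By \eqref{omega},
\[
\psi(x)-\psi(x')=-\eps\big((x-x')\cdot e\big)\,\omega(x)\omega(x')\big(1+O(\eps\la x-x'\ra^C)\big).
\]
The convolution kernel of $a(D)$ is a Schwartz function, and multiplying it by $x\cdot e$ gives the kernel of $i(\partial_ea)(D)$. Schur's test therefore gives
\begin{equation}\label{comm1}
-\im\la a(D)u,\psi u\ra=-\frac1{2i}\la[\psi,a(D)]u,u\ra=\frac\eps2\la(\partial_ea)(D)\omega u,\omega u\ra+O(\eps^2)\|\omega u\|^2 .
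\end{equation}

Next let $g$ be either $\phi$ or $\omega$. The kernel of $\frac12(g^2b(D)+b(D)g^2)-gb(D)g$ is $\frac12(g(x)-g(x'))^2$ times the Schwartz kernel of $b(D)-1$. Also
\[
(g(x)-g(x'))^2\le C\eps^2\la x-x'\ra^C\omega(x)\omega(x').
\]
Since $\psi=\phi^2+c_1\omega^2$ and $b\ge0$, Schur's test gives
\begin{equation}\label{comm2}
\re\la b(D)u,\psi u\ra\ge c_1\la b(D)\omega u,\omega u\ra-C\eps^2\|\omega u\|^2 .
\end{equation}

The potential contributes $\im\zeta\,\la Vu,\psi u\ra\ge0$ to $-\im\la Pu,\psi u\ra$. If $\eps C_0\le2c_1$, then \eqref{comm1} and \eqref{comm2} give
\[
-\im\la f,\psi u\ra\ge\big(\tfrac12c_0\eps-C\eps^2\big)\|\omega u\|^2.
\]
Fix $\eps$ so small that the bracket is positive. The left-hand side is at most $C\|f\|\|\omega u\|$, because $f$ is supported in the unit cube. So $\|\omega u\|\le C\|f\|$, which is the first estimate.

In particular, $\|\one_0P^{-1}\one_0\|\le C$. For $u=(P^*)^{-1}f$ we therefore have
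\[
\im\zeta\,\|V^{1/2}u\|^2\le\im\la P^*u,u\ra=\im\la f,\one_0u\ra\le C\|f\|^2.
\]
Taking adjoints gives the second estimate.
\end{proof}

\subsection{A trace estimate for periodic weights}
Let $L$ be a positive integer, and put $\Pi=[0,L)^d$ and $\Lambda=\Z^d\cap\Pi$. On the bounded operators in $L^2(\R^d)$ that commute with translations by $L\Z^d$ we use the trace per cell
\[
\bT(X)=\sum_{m\in\Lambda}\Tr(\one_mX\one_m).
\]
It is a normal semifinite trace, and it equals the mean over the Floquet parameter $\vartheta$ of the traces of the fibres $X_\vartheta$; see \cite{Sh}. The polar decomposition shows that $\bT(|X|)\le\sum_{m\in\Lambda}\|X\one_m\|_1$.

We also use the fact that the embedding of $H^{d+1}$ into $L^2$ on a unit cube is a Hilbert--Schmidt operator. It implies the following bound. If one variable of an integral kernel ranges over a unit cube, then
\begin{equation}\label{traceclass}
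\text{trace norm}\le C\sum_{|\beta|\le d+1}\|\partial^\beta(\text{kernel})\|_{L^2},
\end{equation}
where the derivatives are taken in that variable.

Let $G\subset\R^d$ be open and $L\Z^d$-periodic, with $\emptyset\ne G\ne\R^d$, and let $K=\R^d\setminus G$. Define
\[
w(x)=(1+\dist(x,K))^{-d-1},\qquad\sigma(x)=(1+\dist(x,\partial K))^{-d-1},\qquad\Sigma=\sum_{m\in\Lambda}\sigma(m).
\]
Then
\begin{equation}\label{temper}
w(x)\le\la x-x'\ra^{d+1}w(x'),\qquad|w(x)-w(x')|\le\la x-x'\ra^{d+1}\sigma(x').
\end{equation}
For $x'\in G$ the second inequality follows from the first, since $\sigma(x')=w(x')$. For $x'\in K$, either $x\in K$ and its left-hand side vanishes, or $|x-x'|\ge\dist(x',\partial K)$ and its right-hand side is at least $1$.

Let $n_K$ be the number of cubes $m+[0,1)^d$, $m\in\Lambda$, that meet $\partial K$. By periodicity and the summability of $\la m\ra^{-d-1}$,
\begin{equation}\label{Sigma}
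c\,n_K\le\Sigma\le Cn_K\le C\,|\{x\in\Pi:\dist(x,\partial K)<1\}| .
\end{equation}

Put $a(\xi)=|\xi|^2-1$ and $A=a(D)$. Since $w$ and $1/w$ are bounded, the operator $B=w^{-1}Aw^{-1}$ is self-adjoint on $wH^2(\R^d)$.

\begin{prop}\label{traceprop}
Let $g\in C_0^\infty(\R)$. There is a constant $C$, depending only on $d$ and $g$, such that for $0<t\le1$,
\[
\Big|\bT\big(g(B/t)\big)-\sum_{m\in\Lambda}(2\pi)^{-d}\int_{\R^d}g\Big(\frac{a(\xi)}{t\,w(m)^2}\Big)d\xi\Big|\le C\sqrt t\,\Sigma .
\]
\end{prop}
\begin{proof}
Constants in this proof may depend on $g$. Put $v=\sqrt t\,w$ and $V=v^2\le t$. By the Helffer--Sj\"ostrand formula \cite[Chapter 2]{Da},
\begin{equation}\label{HS}
g(B/t)=\frac1\pi\int_{\mathbb C}\bar\partial\tilde g(\zeta)\,M(\zeta)\,d^2\zeta,\qquad M(\zeta)=(B/t-\zeta)^{-1}=v(A-\zeta V)^{-1}v.
\end{equation}
Here $\tilde g$ is an extension of $g$ supported in a disc $|\zeta|<\rho$, with $\bar\partial\tilde g=O(|\im\zeta|^k)$ for every $k$. We write $X\lesssim Y$ if $X\le C|\im\zeta|^{-C}Y$ for $|\zeta|<\rho$. Such losses disappear after integration in \eqref{HS}. In particular, $\|M\|\lesssim1$.

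\emph{Step 1: the model operators.} Choose a smooth partition of unity $\chi_0+\chi_1+\dots+\chi_J+\chi_\infty=1$ on $\R^d$ with
\[
\supp\chi_0\subset\{|\xi|<\tfrac12\},\qquad\supp\chi_\infty\subset\{a>2\rho+1\},\qquad\supp\chi_j\subset\{|\xi-\xi_j|<\tfrac14|\xi_j|\}
\]
for $1\le j\le J$, where $\xi_j\ne0$. Put $e_j=\xi_j/|\xi_j|$. We choose smooth symbols $p_j$ which agree with $a$ on $\supp\chi_j$, as follows.
\begin{itemize}
\item The symbol $p_\infty$ is real and $p_\infty\ge2\rho$.
\item The symbol $p_0$ is real and bounded, and $p_0\le-1/2$.
\item For $1\le j\le J$ and $\im\zeta>0$ we take $p_j=a_j-ib_j$. Here $a_j\in C_0^\infty$ is real and equals $a$ on the ball $\{|\xi-\xi_j|\le\frac12|\xi_j|\}$. The function $b_j\ge0$ vanishes on $\supp\chi_j$ and equals $1$ outside this ball.
\end{itemize}
On the ball we have $\partial_{e_j}a_j\ge|\xi_j|$, so Lemma~\ref{oneway} applies to $a_j$, $b_j$ and $e_j$. For $\im\zeta<0$ we replace $p_j$ by $\bar p_j$ and $e_j$ by $-e_j$. All arguments are then the same, and we write them for $\im\zeta>0$. We abbreviate $\chi_j(D)$ to $\chi_j$, and put $\cR_j=(p_j(D)-\zeta V)^{-1}$.

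The operator $\cR_\infty$ is uniformly bounded and holomorphic in $|\zeta|<\rho$. If $u=\cR_0f$, the imaginary and real parts of $\la f,u\ra$ give
\[
|\im\zeta|\,\|vu\|^2\le\|f\|\|u\|,\qquad\tfrac12\|u\|^2\le\|f\|\|u\|+\rho\|vu\|^2.
\]
Hence $\|\cR_0\|\lesssim1$. Together with Lemma~\ref{oneway}, this shows that
\begin{equation}\label{local}
\|\one_m\cR_jv\|\lesssim1\qquad\text{for all }j\text{ and }m.
\end{equation}

\emph{Step 2: comparison with the models.} We have $(A-\zeta V)\chi_j-\chi_j(p_j(D)-\zeta V)=\zeta[\chi_j,V]$. Multiply by $v(A-\zeta V)^{-1}$ on the left and by $\cR_jv$ on the right, and sum over $j$. This gives
\begin{equation}\label{decomp}
M=\sum_j\big(v\chi_j\cR_jv-\zeta ME_j\cR_jv\big),\qquad E_j=v^{-1}[\chi_j,V].
\end{equation}
By \eqref{temper},
\begin{equation}\label{Vbound}
v(x)^{-1}\le\la x-m\ra^{d+1}v(m)^{-1},\qquad|V(x)-V(m)|\le2\sqrt t\,v(m)\sigma(m)\la x-m\ra^{2d+2}.
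\end{equation}
For $j\le J$ write
\[
E_j\one_m=v^{-1}\chi_j\one_m(V-V(m))-v^{-1}(V-V(m))\chi_j\one_m .
\]
Since $\|\la x-m\ra^{3d+3}\chi_j\one_m\|_1\le C$ by \eqref{traceclass}, the bounds \eqref{Vbound} give $\|E_j\one_m\|_1\le C\sqrt t\,\sigma(m)$. The same holds for $E_\infty=-\sum_{j\le J}E_j$. By cyclicity of $\bT$ and \eqref{local},
\begin{equation}\label{error}
|\bT(ME_j\cR_jv)|\le\sum_{m\in\Lambda}\|\one_m\cR_jv\|\,\|M\|\,\|E_j\one_m\|_1\lesssim\sqrt t\,\Sigma .
\end{equation}

The term $v\chi_\infty\cR_\infty v$ in \eqref{decomp} is holomorphic, so its integral in \eqref{HS} is zero. Every other term contains a factor $E_j$, or a factor $\chi_j$ with $j\le J$, and is therefore $\bT$-trace class. For fixed $G$ and $t$, its trace norm is bounded by a multiple of $|\im\zeta|^{-2}$. So we may take $\bT$ under the integral sign.

\emph{Step 3: the traces of the models.} Let $j\le J$. By cyclicity,
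\[
\bT(v\chi_j\cR_jv)=\sum_{m\in\Lambda}\Tr(\one_mV\chi_j\cR_j\one_m).
\]
Fix $m$ and put $\cR_j^m=(p_j(D)-\zeta V(m))^{-1}$, so that
\begin{equation}\label{freeze}
\cR_j=\cR_j^m+\zeta\cR_j^m(V-V(m))\cR_j .
\end{equation}
The operator $\chi_j\cR_j^m$ is convolution with
\[
k(x)=(2\pi)^{-d}\int\frac{e^{ix\cdot\xi}\chi_j(\xi)}{a(\xi)-\zeta V(m)}\,d\xi .
\]

First let $j\ge1$. Then
\[
k(x)=i(2\pi)^{-d}\int_0^\infty e^{ir\zeta V(m)}\int e^{i(x\cdot\xi-ra(\xi))}\chi_j(\xi)\,d\xi\,dr,\qquad|e^{ir\zeta V(m)}|\le1.
\]
On $\supp\chi_j$ we have $\xi\cdot e_j\ge c$ and $|\xi|\le C$, and therefore
\[
|x|+r\le C\big(|x-2r\xi|+(x\cdot e_j)_+\big).
\]
If $|x|+r\ge2C(1+(x\cdot e_j)_+)$, we integrate by parts in $\xi$. Otherwise we bound the inner integral by a constant. In both cases it is at most $C_N(1+(x\cdot e_j)_+)^{N+2}(1+|x|+r)^{-N-2}$, for any $N$. The same argument applies to derivatives in $x$. Hence
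\begin{equation}\label{kernel}
|\partial^\beta k(x)|\le C_{N,\beta}\la x\ra^{-N}\big(1+(x\cdot e_j)_+\big)^{N+2}.
\end{equation}
Take $N=3d+4$, and let $\varpi_m(x)=\varpi((x-m)\cdot e_j)$ be the weight of Lemma~\ref{oneway} with exponent $N+2$. By \eqref{Vbound} and \eqref{kernel}, the kernel of $\one_m\chi_j\cR_j^m(V-V(m))\varpi_m^{-1}$ is bounded by $Ct\sigma(m)\la x'-m\ra^{-d-1}$, where $x'$ is its second variable. The same is true of its derivatives of order at most $d+1$ in the first variable. By \eqref{traceclass} and Lemma~\ref{oneway},
\begin{equation}\label{remainder}
\|\one_mV\chi_j\cR_j^m(V-V(m))\cR_j\one_m\|_1\lesssim t\sigma(m).
\end{equation}

Now let $j=0$. On $\supp\chi_0$ we have $|a-\zeta V(m)|\ge|a||\im\zeta|/\rho\ge c|\im\zeta|$. So each Schwartz seminorm of $k$ is $\lesssim1$. Since $\|\cR_0\|\lesssim1$, the bound \eqref{remainder} holds in this case too, and no weight is needed.

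In both cases $|k(0)|\lesssim1$. The first term of \eqref{freeze} contributes $k(0)\int\one_mV\,dx$, and $|\int\one_mV\,dx-V(m)|\le Ct\sigma(m)$. We conclude that
\begin{equation}\label{model}
\Big|\bT(v\chi_j\cR_jv)-\sum_{m\in\Lambda}(2\pi)^{-d}\int\frac{\chi_j(\xi)\,d\xi}{a(\xi)/V(m)-\zeta}\Big|\lesssim t\,\Sigma .
\end{equation}

Insert \eqref{decomp}, \eqref{error} and \eqref{model} into \eqref{HS}. The scalar Helffer--Sj\"ostrand formula turns $(a(\xi)/V(m)-\zeta)^{-1}$ into $g(a(\xi)/V(m))$. This function vanishes on $\supp\chi_\infty$, so summing over $j\le J$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{weyl}}
Let $\operatorname{ind}$ denote the number of negative eigenvalues, and let $\mathbb E$ denote the mean over the Floquet parameter. The fibres $B_\vartheta$ have discrete spectrum. By congruence, $B_\vartheta$ has exactly $\operatorname{ind}(A_\vartheta-sw^2)$ eigenvalues less than $s$. In particular,
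\begin{equation}\label{free}
\bT(\one(B<0))=\mathbb E\operatorname{ind}A_\vartheta=L_dL^d=\sum_{m\in\Lambda}(2\pi)^{-d}\int\one\Big(\frac{a(\xi)}{w(m)^2}<0\Big)d\xi .
\end{equation}
Fix a smooth nonincreasing function $f$ with $f=1$ on $(-\infty,-3]$ and $f=0$ on $[-2,\infty)$. Then $g(s)=f(2s)-f(s)$ is nonnegative and belongs to $C_0^\infty(\R)$, and
\[
f(s)=\one(s<0)-\sum_{i\ge0}g(2^is).
\]
Apply Proposition~\ref{traceprop} with $t=2^{-i}$, sum over $i$, and subtract the result from \eqref{free}. The errors form a geometric series, so
\[
\mathbb E\operatorname{ind}(A_\vartheta+2w^2)\ge\bT(f(B))\ge L_d\sum_{m\in\Lambda}\big(1-3w(m)^2\big)_+^{d/2}-C\Sigma .
\]
For $m\in G$ we have $w(m)^2\le\sigma(m)$, so the corresponding summand is at least $1-C\sigma(m)$. The number of points of $\Lambda\cap G$ is at least $|G\cap\Pi|-n_K$. By \eqref{Sigma},
\begin{equation}\label{barrier}
\mathbb E\operatorname{ind}(A_\vartheta+2w^2)\ge L_d|G\cap\Pi|-C\,|\{x\in\Pi:\dist(x,\partial G)<1\}| .
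\end{equation}

Next we replace the barrier by a Dirichlet condition. Put $G^+=\{\dist(x,G)<2\}$ and $\phi=\frac\pi4\min\{\dist(x,G),2\}$. Both $\sin\phi$ and $\nabla\phi$ vanish on $G$, while $w=1$ and $|\nabla\phi|\le1$ on $K$. By the IMS formula, for every $\vartheta$-quasiperiodic function $u$,
\[
\int_\Pi\big(|\nabla u|^2+(2w^2-1)|u|^2\big)dx\ge\int_\Pi\big(|\nabla(u\cos\phi)|^2-|u\cos\phi|^2\big)dx .
\]
Hence
\begin{equation}\label{toDir}
\operatorname{ind}(A_\vartheta+2w^2)\le\cN_\vartheta(G^+),
\end{equation}
where $\cN_\vartheta(G^+)$ counts the eigenvalues less than $1$ of the $\vartheta$-quasiperiodic Dirichlet Laplacian in $G^+$.

Now let $U$ be nonempty, bounded and open, and let $\mathcal L=|\{\dist(x,\partial U)<3\}|$. After a translation, and for $L$ large, $U$ lies in $\Pi$ at distance more than $5$ from $\partial\Pi$. Put $\tilde U=U+L\Z^d$.

For the lower bound take $G=\{\dist(x,\R^d\setminus\tilde U)>2\}$. If $G$ is empty, then $|U|\le\mathcal L$ and there is nothing to prove. Otherwise $G^+\subset\tilde U$, so $\cN_\vartheta(G^+)\le\cN(U)$. Also $|G\cap\Pi|\ge|U|-\mathcal L$, and the last volume in \eqref{barrier} is at most $\mathcal L$. Thus \eqref{barrier} and \eqref{toDir} give
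\[
\cN(U)\ge L_d|U|-C\mathcal L .
\]

For the upper bound we pass to the complement, a device also used in \cite{JL}. Take $G=\{\dist(x,\tilde U)>2\}$. Then $G^+$ is disjoint from $\tilde U$, so \eqref{toDir} and Dirichlet bracketing give
\[
\cN(U)+\operatorname{ind}(A_\vartheta+2w^2)\le\operatorname{ind}A_\vartheta .
\]
This time $|G\cap\Pi|\ge L^d-|U|-\mathcal L$, and the last volume in \eqref{barrier} is again at most $\mathcal L$. Averaging over $\vartheta$ and using \eqref{free} and \eqref{barrier}, we obtain
\[
\cN(U)\le L_d|U|+C\mathcal L .
\]
This completes the proof of Theorem~\ref{weyl}.\qed

\end{document}
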